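\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\nn}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\begin{center}
{\Large\bf Multipole Moments of Stationary Spacetimes\\[4pt] with Massive Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

In this paper I extend the theory of relativistic multipole moments to a class of
spacetimes that need not be vacuum in any neighbourhood of infinity. The starting
point is the theorem of Beig and Simon [1], as presented by Beig in [2]: a static,
asymptotically flat vacuum field of non-zero mass is analytic at infinity and is
determined there by its moments. I allow the field to be stationary, its mass to be
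arbitrary, and a massive self-interacting scalar field to be present, as it is for
rotating boson stars [3,4] and hairy black holes [5,6]. No spatial symmetry is
assumed. The outcome is a complete list of the far fields: they correspond
one-to-one to three sequences of moments of at most geometric growth. In particular
the gravitational multipole series converges although the matter extends to
infinity. Its sum is an exact vacuum solution, exponentially close to the true
metric.

Let $\Sigma$ be the exterior of a ball in $\mathbb R^3$, and put $r=|x|$, $n=x/r$.
On $\mathbb R\times\Sigma$ we consider a metric and a complex scalar field
\[
ds^2=-e^{2U}(dt+A_i dx^i)^2+e^{-2U}\gamma_{ij}dx^idx^j,\qquad
\Phi=e^{-i\omega t}\phi, \tag{1}
\]
where $\omega$ is real and $U,A,\gamma,\phi$ are smooth fields on $\Sigma$ with
\[
\partial^m U,\ \partial^m A,\ \partial^m(\gamma-\delta)=O(r^{-1-m})\quad(m=0,1,2),
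\qquad \phi\to0 . \tag{2}
\]
The Einstein--Klein--Gordon equations are
\[
R_{\mu\nu}=2\,\mathrm{Re}(\partial_\mu\bar\Phi\,\partial_\nu\Phi)+V g_{\mu\nu},
\qquad \Box\Phi=\dot V\Phi . \tag{3}
\]
Here $V=V(|\Phi|^2)$ is real analytic near $0$, with derivative $\dot V$, and
$V(0)=0$, $\dot V(0)=\mu^2$. We assume the bound state condition $\omega^2<\mu^2$
and set $\kappa=(\mu^2-\omega^2)^{1/2}$. A \emph{solution} will always mean a
solution of (1)--(3). With all operations referring to $\gamma$, define
\[
\chi=\tfrac12e^{4U}{*dA},\quad D=\nabla+i\omega A,\quad
j=\mathrm{Im}(\bar\phi D\phi),\quad \cV=e^{-2U}V-\omega^2e^{-4U}|\phi|^2 . \tag{4}
\]
Then (3) reduces to the Euler--Lagrange equations of
$\mathcal R-2|dU|^2+2e^{-4U}|\chi|^2-2|D\phi|^2-2\cV$ for $(U,A,\phi,\gamma)$.
Together with $ddA=0$ they read
\begin{align*}
\Delta U&=-2e^{-4U}|\chi|^2-e^{-2U}V+2\omega^2e^{-4U}|\phi|^2, \tag{5}\\
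\mathrm{div}\,\chi&=4\langle dU,\chi\rangle,\qquad d\chi=2\omega\,{*j}, \tag{6}\\
D^iD_i\phi&=(e^{-2U}\dot V-\omega^2e^{-4U})\phi, \tag{7}\\
\mathcal R_{ij}&=2\nabla_iU\nabla_jU+2e^{-4U}\chi_i\chi_j
 +2\,\mathrm{Re}(\overline{D_i\phi}\,D_j\phi)+2\cV\gamma_{ij}. \tag{8}
\end{align*}
We also write (8) as $\mathcal G_{ij}=T_{ij}$, with $\mathcal G$ the Einstein tensor
of $\gamma$. By the covariance of the Lagrangian, (4)--(7) imply
$\nabla^iT_{ij}=0$.

Much is known when $\phi=0$. Then $\chi=d\psi$, and one has the Ernst potential
$\mathcal E=e^{2U}+2i\psi$ and the Hansen potentials
$\Psi_M=\frac14e^{-2U}(|\mathcal E|^2-1)$, $\Psi_J=e^{-2U}\psi$. The solution is
called \emph{analytic at infinity} if there is a function $\Omega>0$ such that
$\Omega$, $\Omega^2\gamma$ and $\Omega^{-1/2}\Psi_{M,J}$ extend analytically to a
point $\Lambda$ at infinity, at which $\Omega$ and $d\Omega$ vanish and the Hessian
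of $\Omega$ is twice the rescaled metric. The moments of Geroch [7] and Hansen [8]
are tensors at $\Lambda$. For non-zero mass, analyticity and uniqueness were carried
over to stationary fields in [9,10] and to Einstein--Maxwell fields in [11]. Two
questions are left open in [2]: whether analyticity holds for zero mass, and which
sequences of moments occur. As to the second, B\"ackdahl and Herberthson [12] showed
that analyticity forces a geometric bound on the moments. This bound was shown to be
sufficient by B\"ackdahl [13] in axial symmetry, and by Herberthson [14] for static
fields. The latter proof uses Friedrich's description of static fields by null data
[15], which Ace\~na [16] extended to stationary fields.

In the presence of matter the moments can still be defined [17], and for boson stars
they have been computed numerically [3,4]. Outside vacuum general relativity they
need not characterize the spacetime [18]. Far-field expansions of massive fields
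have been studied in spherical symmetry [19,20]. I know of no earlier theorem on
convergence, uniqueness or existence in terms of moments for (3) without symmetry.
The method of [1,2] is not available, since $\phi$ vanishes to infinite order at
$\Lambda$ without being zero.

A Newtonian model shows what has to be proved. Write $f_\ell$ for the spherical
harmonic component of degree $\ell$ of a function $f$. If $\Delta_\delta U=\varrho$,
the $\ell$-th moment of $U$ is essentially $\int r^{\ell+2}\varrho_\ell\,dr$. For
the source $\varrho=e^{-2\kappa r}\sum2^{-\ell}P_\ell(\cos\vartheta)$ this grows
factorially, and the multipole series diverges at every radius. So exponential decay
of the matter is not enough. Suppose however that $\varrho=|\phi|^2$, where
$\Delta_\delta\phi=\kappa^2\phi$ near infinity. Then
\[
\phi=\sum_\ell Q_\ell(n)\,r^{-\ell-1}e^{-\kappa r}\theta_\ell(\kappa r), \tag{9}
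\]
where $\theta_\ell$ is a polynomial of degree $\ell$ with $\theta_\ell(0)=1$ and
leading coefficient $1/(2\ell-1)!!$, and the $Q_\ell$ grow at most geometrically.
The components of the far-field pattern $\lim re^{\kappa r}\phi$ therefore decay like
$C^\ell/\ell!$. (For the Helmholtz equation this goes back to M\"uller [21].) This is
the rate needed to offset the factorial above. We must show that it survives when
the equation for $\phi$ has long-range coefficients which themselves depend on
$\phi$.

To state the result we fix a gauge. We write $f=O^\infty(r^{-a})$ if
$\partial^mf=O(r^{-a-m})$ for all $m$, and we call a tensor \emph{tangential} if all
its Euclidean contractions with $n$ vanish. A solution is in \emph{radial gauge} if,
for some function $\psi$ and some constant $M_0$,
\[
h:=\gamma-\delta,\qquad A,\qquad b:=\chi-d\psi\qquad\text{are tangential}, \tag{10}
\]
\[
\begin{gathered}
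h=O^\infty(r^{-2}),\qquad U-M_0/r,\ \psi,\ A=O^\infty(r^{-7/4}),\\
\phi,\ b=O^\infty(r^{-a})\quad\text{for all }a .
\end{gathered} \tag{11}
\]
The ADM mass is then $-M_0$. We put
\[
\beta=(2\omega^2-\mu^2)M_0/\kappa,\qquad E(r)=r^{-\beta}e^{-\kappa r}. \tag{12}
\]
The correction $r^{-\beta}$ is familiar from spherical symmetry, see e.g.\ [19].

\paragraph{Theorem:}
(i) Near infinity every solution can be brought into radial gauge. In any radial
gauge the limits
\[
M_\ell=\lim_{r\to\infty}r^{\ell+1}U_\ell,\qquad
J_\ell=\lim_{r\to\infty}r^{\ell+1}\psi_\ell,\qquad
Q_\ell=\frac{(2\ell-1)!!}{\kappa^\ell}\lim_{r\to\infty}\frac{r\phi_\ell}{E} \tag{13}
\]
exist, and for some constant $C$
\[
J_0=0,\qquad \sup_{S^2}\,(|M_\ell|+|J_\ell|+|Q_\ell|)\le C^{\ell+1}
\quad\text{for all }\ell . \tag{14}
\]

(ii) Two solutions in radial gauge with the same moments (13) coincide near infinity.

(iii) Let $M_\ell,J_\ell$ be real and $Q_\ell$ complex spherical harmonics of degree
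$\ell$ satisfying (14). Then they are the moments of a solution defined near
infinity.

(iv) The solution $(U^\circ,A^\circ,\gamma^\circ)$ with moments $(M_\ell,J_\ell,0)$
is vacuum, and the solution with moments $(M_\ell,J_\ell,Q_\ell)$ satisfies
\[
U-U^\circ,\quad A-A^\circ,\quad \gamma-\gamma^\circ
\;=\;O(r^{3-2\beta}e^{-2\kappa r}). \tag{15}
\]

(v) Every vacuum solution, whatever its mass, is analytic at infinity. In radial
gauge one can take $\Omega=r^{-2}$ and the chart $x/r^2$. The Geroch--Hansen mass
moments $M_{i_1\dots i_\ell}$ are given by
$M_{i_1\dots i_\ell}n^{i_1}\cdots n^{i_\ell}=\ell!\,M_\ell(n)$, and the angular
momentum moments are given in the same way by $J_\ell$.

\bigskip
As in the Newtonian theory, the moments refer to a choice of origin and axes, which
is part of the gauge. The static vacuum case of the theorem contains the result of
[1,2] and answers both questions of [2], the second in agreement with [14]. The new
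difficulties lie in the massive field. The proof uses norms in which the angular
radius of analyticity grows with $r$, in the spirit of the time-dependent Gevrey
norms of Foias and Temam [22]. If this radius grows slightly more slowly than it does
for free multipoles, one can estimate outwards from a large sphere, which gives (i).
If it grows slightly faster, one can solve inwards from infinity, which gives the
rest.

We begin with the gauge. A prime denotes $\partial_r$ at fixed $n$, acting on
Cartesian components. If $h$ is tangential, then $\gamma=dr^2+r^2\sigma$ with
$\sigma(r)$ a metric on $S^2$, and
\[
\mathcal R_{iajb}n^an^b=
\bigl(-\tfrac12h''-r^{-1}h'+\tfrac14h'\gamma^{-1}h'\bigr)_{ij}.
\]
In three dimensions the left side equals
$\hat{\mathcal G}:=\mathcal G^\parallel-(\mathrm{tr}_\gamma\mathcal G^\parallel)
\gamma^\parallel$, where $\parallel$ denotes the tangential part. Put $k=r^2h'$.
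Given (10), the tangential part of $\mathcal G=T$ and the contractions with $n$ of
$d\chi=2\omega\,{*j}$ and $dA=2e^{-4U}{*\chi}$ are therefore equivalent to
\[
k'=\frac{k\gamma^{-1}k}{2r^2}-2r^2\hat T,\qquad
(rb)'=2\omega r\,\iota_n{*j},\qquad (rA)'=2re^{-4U}\iota_n{*\chi}. \tag{16}
\]
We shall use the following remark several times. A closed tangential 2-form has
$r$-independent components in polar coordinates, so it vanishes if it is
$o(r^{-2})$.

\paragraph{Lemma 1:} Near infinity every solution can be brought into radial gauge by
a change of the chart on $\Sigma$ and a transformation $t\mapsto t+f(x)$.

\paragraph{Proof:} By (7) and Kato's inequality,
$\Delta|\phi|\ge\frac12\kappa^2|\phi|$ near infinity. The maximum principle gives
$\phi=O(e^{-\kappa r/2})$. In local harmonic coordinates and Coulomb gauge the system
(4)--(8) is elliptic. Interior estimates on unit balls show that all gauge covariant
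derivatives of $\phi$ obey the same bound. Interior estimates for (5), (6), (8) on
balls of radius comparable to $r$ then give $\nabla^mU=O(r^{-1-m})$,
$\nabla^m\chi=O(r^{-2-m})$ and $\nabla^m\mathcal R_{ij}=O(r^{-4-m})$ for all $m$.

Pass to harmonic coordinates near infinity [23]. In these
$\gamma-\delta=O^\infty(r^{-7/8})$, hence
$\Delta_\delta\gamma_{ij}=O^\infty(r^{-15/4})$. A decaying function whose flat
Laplacian is $O^\infty(r^{-15/4})$ equals $\mathrm{const}/r+O^\infty(r^{-7/4})$. Thus
$\gamma_{ij}=\delta_{ij}+c_{ij}/r+O^\infty(r^{-7/4})$. The harmonic condition gives
$c_{ij}=\frac12c_{mm}\delta_{ij}$, so $c_{ij}=0$.

The Christoffel symbols $\Gamma$ are now $O^\infty(r^{-11/4})$. For large $r$ the
equation
\[
\xi(r,n)=-\int_r^\infty(s-r)\,\Gamma_{sn+\xi}(n+\xi',n+\xi')\,ds
\]
is solved by iteration, and differentiating it shows that $\xi=O^\infty(r^{-3/4})$.
The map $rn\mapsto rn+\xi$ defines a new chart near infinity, in which
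$h=O^\infty(r^{-7/4})$ and the rays are geodesics. Along a ray
$\gamma(\partial_r,\partial_r)$ is constant and tends to $1$. Hence, for any angular
coordinate $\vartheta$, $\gamma(\partial_r,\partial_\vartheta)$ is constant too, and
it tends to $0$. So $h$ is tangential. Since $k\to0$ and $k'=O^\infty(r^{-2})$ by
(16), we get $h=O^\infty(r^{-2})$.

Define $\psi=-\int_r^\infty\chi_in^i\,ds$. Then $b$ is tangential and $rb\to0$, so
$b$ decays rapidly by (16). By (5) and (6), $\Delta_\delta U$ and $\Delta_\delta\psi$
are $O^\infty(r^{-4})$. Therefore $U-M_0/r$ and $\psi-J_0/r$ are $O^\infty(r^{-7/4})$
for certain constants $M_0$, $J_0$. The exact form $2e^{-4U}{*\chi}$ has no flux
through spheres, so $J_0=0$. Finally, integrate the last equation of (16) from
infinity. This gives a tangential 1-form of size $O^\infty(r^{-7/4})$. By the remark
after (16) it has the same exterior derivative as $A$, so it differs from $A$ by a
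gradient. \hfill$\square$

\bigskip
Next we introduce the norms. To a tensor field $f$ on the sphere of radius $r$
associate the function $g\mapsto g^{-1}f(rge_3)$ on $SO(3)$, where $e_3=(0,0,1)$.
Each component of this function has a Peter--Weyl expansion
$\sum_\ell\mathrm{tr}(C_\ell\mathcal D^\ell(g))$. The terms with a given $\ell$ make
up a tensor field $f_\ell$, the part of $f$ with total angular momentum $\ell$. For
scalars this agrees with the earlier notation. From now on $|f_\ell|$ denotes the sum,
over the components, of the trace norms of the matrices $C_\ell$. It lies between the
supremum norm of $f_\ell$ and $C(1+\ell)$ times that norm. This is the norm of the
Fourier algebra [24]; weighted versions are studied in [25]. The tensors $n$,
$\delta$, $\epsilon$ correspond to constant functions and so have $\ell=0$. A
tangential vector field has no part with $\ell=0$.

The trace norm is multiplicative under tensor products and does not increase on
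passing to diagonal blocks. Hence, by the Clebsch--Gordan decomposition,
\[
\sum_\ell|(f_{\ell_1}\otimes\tilde f_{\ell_2})_\ell|
\le|f_{\ell_1}|\,|\tilde f_{\ell_2}|,
\qquad\text{and only }\ell\le\ell_1+\ell_2\text{ occur.} \tag{17}
\]
The angular gradient $\eth_i=r\partial_i-x_i\partial_r$ acts through left-invariant
vector fields and constant matrices. It therefore preserves $\ell$, and
$|\eth f_\ell|\le C(1+\ell)|f_\ell|$. We write $L$ for the multiplier $1+\ell$.

Let $R\ge\max(1,2/\kappa)$ be a large radius. Put $\eta=(R/r)^{1/2}$ and
$d\nu=\eta\,dr/r$, a measure of mass $2$ on $[R,\infty)$. A \emph{weight} is a
sequence of positive, locally Lipschitz functions $w_\ell(r)$ on $[R,\infty)$. Set
\[
|f|_w=\sum_\ell w_\ell|f_\ell|,\qquad [f]_w=\int_R^\infty|f|_w\,d\nu,\qquad
\|f\|_w=\sup_{r\ge R}|f|_w+[Lf]_w . \tag{18}
\]
Then $[f]_w+[\eth f]_w\le C\|f\|_w$. Write $w^3\prec w^1w^2$ if
$w^3_\ell\le w^1_{\ell_1}w^2_{\ell_2}$ whenever $\ell\le\ell_1+\ell_2$. In that case
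(17) gives
\[
\|f\tilde f\|_{w^3}\le\|f\|_{w^1}\|\tilde f\|_{w^2},\qquad
[f\tilde f]_{w^3}\le\|f\|_{w^1}[\tilde f]_{w^2}, \tag{19}
\]
and likewise with the two factors interchanged. \emph{All constants below are
independent of $R$, once $R$ is large.}

We now cast the field equations in a form adapted to these norms. With $M_0$ fixed,
the unknown is
\[
X=(u,k,B,v),\qquad u=(u^1,u^2)=(rU-M_0,\,r\psi),\quad B=r^3b,\quad v=r\phi, \tag{20}
\]
where $k$ is symmetric and $k$, $B$ are tangential. Let
$I_af=r^a\int_r^\infty s^{-a-1}f(sn)\,ds$. We regard $\chi$, $h$ and $A$ as
abbreviations:
\[
\chi=d\psi+b,\qquad rh=-I_1k,\qquad rA=-I_0(2r^2e^{-4U}\iota_n{*\chi}). \tag{21}
\]
It is convenient to collect the massless and the massive quantities into
\[
Y=(u,\ \eth u,\ ru',\ k,\ B,\ rh,\ rA),\qquad Z=(v,\ v',\ r^{-1}\eth v). \tag{22}
\]
The symbol $\cA$ stands for any finite sum of contracted products of
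$n$, $\delta$, $\epsilon$, $1/r$, $Y$, $r^2Z$, $r^2\bar Z$, $\gamma^{-1}$ and
functions of $(U,\det\gamma,|\phi|^2)$ analytic near $(0,1,0)$. For example $r^2dU$,
$r^2\chi$, $r^3\phi$, $r^3D\phi$, $r^6j$ and $r^4T$ are of type $\cA$. Since $b$ and
$A$ are tangential, $r^4\mathrm{div}\,b$ and $r^2\mathrm{div}A$ are of type
$\cA+\cA\,\eth Y$. With $\Delta_S$ the Laplacian of the unit sphere, we have
\[
r\Delta\frac fr=f''+\frac{\Delta_Sf}{r^2}
+\frac{\mathrm{tr}(\gamma^{-1}k)}{2r^2}\Bigl(f'-\frac fr\Bigr)
+\frac{(\Delta_\sigma-\Delta_S)f}{r^2}, \tag{23}
\]
where $r(\Delta_\sigma-\Delta_S)f=\cA\,\eth^2f+(\cA+\cA\,\eth Y)\eth f$. The
coefficient of $\phi$ on the right of (7) equals
$\kappa^2+2\kappa\beta/r+cu^1/r+r^{-2}\cA$, with $c=4\omega^2-2\mu^2$. Lastly define
\[
q_\ell=(\kappa^2+\ell^2/r^2)^{1/2},\qquad p_\ell=q_\ell+\beta/r . \tag{24}
\]
Since $0\le q_\ell-\kappa\le\ell/r\le q_\ell$, we have
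\[
\bigl|p_\ell^2-p_\ell'-\kappa^2-2\kappa\beta/r-\ell(\ell+1)/r^2\bigr|
\le C(1+\ell)/r^2 .
\]
Equation (5), the first equation of (6), equation (7) and the first two equations of
(16) now become the \emph{reduced system}
\begin{gather*}
u_\ell''-\ell(\ell+1)r^{-2}u_\ell=r^{-3}(N_1)_\ell, \tag{25}\\
v_\ell''-(p_\ell^2-p_\ell')v_\ell=(c\,r^{-1}u^1v+r^{-2}N_2)_\ell, \tag{26}\\
k=-r^{-1}I_1N_3,\qquad B=-r^{-2}I_4N_4 . \tag{27}
\end{gather*}
Here $N_3$ and $N_4$ are of type $\cA$, and
\[
N_1=\cA+\cA\,\eth Y,\qquad N_2=(\cA+\cA\,\eth Y)Z+\cA\,\eth Z+\tilde Lv, \tag{28}
\]
where $\tilde L$ is a multiplier bounded by $C(1+\ell)$. The field $\phi$ enters
$N_1$, $N_3$, $N_4$ only through terms which are at least quadratic in
$(r^2Z,r^2\bar Z)$, and $N_4$ consists of such terms.

Call a pair of weights $(w,W)$ \emph{admissible} if the $w_\ell$ are nondecreasing in
$r$ and
\[
\begin{gathered}
1=w_0\le w_\ell,\qquad w\prec ww,\qquad W\prec wW,\qquad r^2w_\ell\le W_\ell,\\
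w_\ell(r)\le e^2(r/s)^{3/4}w_\ell(s)\qquad(\ell\ge1,\ r\le s).
\end{gathered} \tag{29}
\]
With $q$ acting as the multiplier $q_\ell$, put
\[
\begin{gathered}
\nn{u}_w=\|Lu\|_w+\|ru'\|_w,\qquad \nn{v}_W=\|qv\|_W+\|v'\|_W,\\
\cN(X)=\nn{u}_w+\|k\|_w+\|B\|_w+\nn{v}_W .
\end{gathered} \tag{30}
\]

\paragraph{Lemma 2:} Let $S>0$, let $R$ be large depending on $S$, and let $(w,W)$ be
admissible. Measure $Y$, $N_3$, $N_4$ by $\|\cdot\|_w$, $N_1$ by $[\cdot]_w$, and
$N_2$ by $[\cdot]_W$. On the set $\cN(X)\le S$ these are bounded Lipschitz functions
of $X$, with constants $C(S)$ independent of the weights.

\paragraph{Proof:} For $a>1/2$ the operator $I_a$ is bounded on $L^\infty$ and, by
Fubini's theorem, on $L^1(d\nu)$, with bounds depending only on $a$. Hence it is
bounded for $\|\cdot\|_w$ whenever $w$ is nondecreasing. If $f_0=0$, the second line
of (29) gives $|I_0f|_w\le e^2I_{3/4}|f|_w$. So $I_0$ is bounded on tangential vector
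fields.

It follows that $\|rh\|_w\le CS$. Also $\|r^2Z\|_w\le\|Z\|_W\le CS$. Thus $U$, $h$ and
$|\phi|^2$ have norm $O(1/R)$ in the Banach algebra defined by $\|\cdot\|_w$, and the
power series occurring in $\cA$ converge there. This controls first $rA$, by (21), and
then every expression of type $\cA$. Each term in (28) contains at most one factor
$\eth Y$ or $\eth Z$, and we estimate that factor in the norm $[\cdot]$, using (19).
Differences are treated in the same way. \hfill$\square$

\bigskip
The linear estimate is the same in both directions and for both kinds of field. In
the next lemma $p_\ell$ and $q_\ell>0$ are arbitrary smooth functions. The function
$K_\ell>0$ satisfies $K_\ell'=-p_\ell K_\ell$, and $z_\ell=v_\ell'+p_\ell v_\ell$.

\paragraph{Lemma 3:} Suppose that, for some $\theta>0$ and one choice of sign,
\[
\begin{gathered}
\theta\Bigl(|p_\ell|+\frac{1+\ell}r\Bigr)\le q_\ell,\qquad
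p_\ell+\frac{W_\ell'}{W_\ell}\ge\theta q_\ell,\\
d_\ell:=\pm\Bigl(\frac{(q_\ell W_\ell)'}{q_\ell W_\ell}-p_\ell\Bigr)
\ge\frac{\theta\ell\eta}{r}.
\end{gathered} \tag{31}
\]
Put $r_*=\infty$ for the upper sign and $r_*=R$ for the lower one. If
$v_\ell''-(p_\ell^2-p_\ell')v_\ell=f_\ell$ and $K_\ell z_\ell\to0$ at infinity, then
\[
\|qv\|_W+\|v'\|_W+\sum_\ell\int_R^\infty d_\ell q_\ell W_\ell|v_\ell|\,dr
\le C(\theta)\Bigl(\cB+\int_R^\infty|f|_W\,dr\Bigr), \tag{32}
\]
where $\cB=\sum_\ell|(v_\ell/K_\ell)(r_*)|\,\sup_r(q_\ell W_\ell K_\ell)$, with
$0\cdot\infty=0$.

\paragraph{Proof:} Let $\Theta>0$ be monotone on $[R,\infty)$, and let $r_1$ be the
endpoint at which it is largest. Integrating $y'$ from $r_1$ and using Fubini's
theorem we obtain
\[
\sup\Theta|y|+\int|\Theta'|\,|y|\le2|y(r_1)|\sup\Theta+2\int\Theta|y'| . \tag{33}
\]
Drop the index $\ell$. The differential equation says that $(Kz)'=Kf$ and
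$(v/K)'=z/K$. Apply (33) first to $y=Kz$, $\Theta=W/K$, and then to $y=v/K$,
$\Theta=qWK$. This gives
\begin{align*}
\sup W|z|+\theta\int qW|z|&\le2\int W|f|,\\
\sup qW|v|+\int d\,qW|v|&\le2|(v/K)(r_*)|\sup(qWK)+2\int qW|z| .
\end{align*}
By (31), the left side of the second line controls $\int(1+\ell)qW|v|\,d\nu$, and that
of the first controls $\int(1+\ell)W|z|\,d\nu$. Since $v'=z-pv$, summation over $\ell$
gives (32). \hfill$\square$

\bigskip
For the upper sign the two integrations from infinity also show that, when
$\int|f|_W\,dr<\infty$, there is exactly one solution with $K_\ell z_\ell\to0$ and a
prescribed limit of $v_\ell/K_\ell$. For (26) we use the lemma with (24), and we
normalize $K_\ell$ by $K_\ell/E\to1$. For (25) we use it with $\ell/r$, $(1+\ell)/r$,
$r^{-\ell}$, $rw_\ell$ in place of $p_\ell$, $q_\ell$, $K_\ell$, $W_\ell$. Then (31)
holds if $w$ is nondecreasing and $\pm(w_\ell'/w_\ell-\ell/r)\ge\ell\eta/r$. Since
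$r^{-2}dr=R^{-1}\eta\,d\nu$, we find for such $w$, using also (27),
\[
\nn{u}_w\le C\Bigl(\cB+\frac{[N_1]_w}R\Bigr),\qquad
\|k\|_w+\|B\|_w\le\frac CR\bigl(\|N_3\|_w+\|N_4\|_w\bigr). \tag{34}
\]

We can now prove (i). For a number $t\ge1$ write $|f|_t=\sum t^\ell|f_\ell|$. Define
two classes of fields near infinity by requiring that, for some constants $a$ and $C$
and all $1\le t\le r/a$,
\[
f\in\cK:\quad|f|_t\le C,\qquad\qquad f\in\cM:\quad|f|_t\le Ce^{at}. \tag{35}
\]
By (17), $\cK$ is an algebra and $\cM$ is a module over it. Analytic functions of
elements of $r^{-1}\cK$ lie in $\cK$. Both classes are invariant under $L$ and $\eth$,
as one sees on replacing $t$ by $2t$.

\paragraph{Lemma 4:} For a solution in radial gauge, $Y$ and $r^2Z$ belong to $\cK$.

\paragraph{Proof:} Let $\rho=(r/R)e^{-2(1-\eta)}$, so that $\rho(R)=1$ and
$\rho'/\rho=(1-\eta)/r$. For real $m\ge1$ take
\[
w_\ell=\min(\rho^\ell,\ m\rho^{3/4}),\qquad W_\ell=r^2w_\ell .
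\]
This pair is admissible. (For the second line of (29), note that
$w_\ell/\rho^{3/4}$ is nondecreasing when $\ell\ge1$.) Moreover
$w_\ell'/w_\ell\le\ell(1-\eta)/r$, so (34) holds with the lower sign. For (26), again
with the lower sign, we use $q_\ell'\le0$ and $q_\ell-\ell/r\ge\kappa^2/(2q_\ell)$ to
get
\[
d_\ell\ge\frac{\kappa^2}{2q_\ell}+\frac{\ell\eta}r-\frac{2+|\beta|}r
\ge\frac{\kappa^2}{4q_\ell}+\frac{\ell\eta}{2r}.
\]
The last step holds for large $R$, because $q_\ell\le\kappa+1$ if $\ell\le r$, while
$\ell\eta\ge R$ if $\ell\ge r$. The other conditions in (31) are clear. In particular
the left side of (32) controls $\frac14\kappa^2\int|v|_W\,dr$, which is finite by (11).

Let $\cN_m$ be the norm (30) of the solution for these weights. By (11) the fields
$u$, $k$, $B$ are $O^\infty(r^{-3/4})$ and $v$ decays rapidly. So $\cN_1$ is bounded
independently of $R$. Since $\cN_m\le\cN_{m'}\le(m'/m)\cN_m$ for $m\le m'$, the
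function $m\mapsto\cN_m$ is finite and continuous. The boundary terms $\cB$ do not
depend on $m$, because $w_\ell(R)=1$, and by (11) they are bounded independently of $R$.

Suppose that $\cN_m\le S$. The first term on the right of (26) contributes at most
$|c|SR^{-1}\int|v|_W\,dr$ to $\int|f|_W\,dr$. For large $R$ it is absorbed into the
left side of (32). Lemmas 2 and 3 then give $\cN_m\le C_0+C(S)/R$, where
$C_0\ge\cN_1$ can be chosen independent of $S$, $R$ and $m$. Take $S=C_0+2$ and then
$R$ so large that $C(S)/R\le1$. By continuity $\cN_m\le C_0+1$ for all $m$. Now let
$m\to\infty$, and note that $\rho\ge r/(e^2R)$. \hfill$\square$

\bigskip
It follows that $N_1,N_3\in\cK$, and hence $rk,\,r^2h\in\cK$ by (27) and (21). As
$|(N_1)_\ell|\le C(a/r)^\ell$, integration of (25) gives
\[
(r^\ell u_\ell)'=-r^{2\ell}\int_r^\infty s^{-\ell-3}(N_1)_\ell\,ds=O(a^\ell r^{-2}).
\]
So $M_\ell$ and $J_\ell$ exist, and they satisfy (14) because $u\in\cK$. For $\ell=0$
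we have $u_0\to0$, whence $u_0$ and $ru_0'$ are $O(1/r)$. The terms with $\ell\ge1$ in
$|\cdot|_t$ gain at least a factor $at/r$ against those in $|\cdot|_{r/a}$. Therefore
\[
|L^2u|_t+|Lru'|_t\le Ct/r\qquad(1\le t\le r/a). \tag{36}
\]

\paragraph{Lemma 5:} For a solution in radial gauge, $Z\in E\cM$.

\paragraph{Proof:} Put $\tilde v=(\det\gamma)^{1/4}v$. This substitution removes the
first radial derivative from (23). The terms of (7) containing $A$ involve no radial
derivatives. By Lemma 4, and since $r^2k'\in\cK$, equation (7) takes the form
\[
\tilde v''+\frac{\Delta_S\tilde v}{r^2}
-\Bigl(\kappa^2+\frac{2\kappa\beta}r\Bigr)\tilde v
=\frac{cu^1\tilde v}r+\frac{\alpha_0\tilde v+\alpha_1\eth\tilde v}{r^2}
+\frac{\alpha_2\eth^2\tilde v}{r^3},\qquad\alpha_i\in\cK . \tag{37}
\]
Fix $t\ge1$ and let $r\ge at$, with $a$ large and independent of $t$. By (36) the norm
$|\cdot|_t$ of the right side is at most
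\[
Cr^{-2}\sum_\ell t^\ell\,(t+\ell+\ell^2/r)\,|\tilde v_\ell|
\le r^{-2}\sum_\ell t^\ell\,\bigl(C_1t+\ell(\ell+1)\bigr)|\tilde v_\ell| .
\]
For a function with values in any normed space, an equation $y''=Py+f$ with a real
scalar $P$ implies $|y|''\ge P|y|-|f|$ in the sense of distributions. (Apply the
triangle inequality to second differences.) We use this for each $\tilde v_\ell$ and
sum. The terms $\ell(\ell+1)$ cancel, and $y=|\tilde v|_t$ satisfies
\[
y''\ge\Bigl(\kappa^2+\frac{2\kappa\beta}r-\frac{C_1t}{r^2}\Bigr)y
\qquad(r\ge at). \tag{38}
\]
For $y_*=E\,e^{-C_2t/r}$ one computes
\[
\frac{y_*''}{y_*}=\kappa^2+\frac{2\kappa\beta}r+\frac{\beta^2+\beta-2\kappa C_2t}{r^2}
-\frac{2(\beta+1)C_2t}{r^3}+\frac{C_2^2t^2}{r^4}.
\]
Choose $\kappa C_2=C_1+\beta^2+|\beta|$. After enlarging $a$, independently of $t$,
the bracket in (38) is positive and $y_*$ satisfies the opposite inequality. By
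Lemma 4, $y(at)\le C$ and $y\to0$. The maximum principle gives
$y\le Cy_*/y_*(at)\le Ce^{a't}E$ for some $a'$. Thus $\tilde v\in E\cM$. By (37) also
$\tilde v''\in E\cM$, and integration from infinity gives $\tilde v'\in E\cM$. Since
$\cM$ is a module over $\cK$, the lemma follows. \hfill$\square$

\bigskip
By Lemma 5 and (36) the right side of (26) lies in $r^{-2}E\cM$. For each $\ell$ we
therefore have $K_\ell z_\ell=O(r^{-2}E^2)$ and $(v_\ell/K_\ell)'=O(r^{-2})$. So
$F_\ell=\lim v_\ell/E$ exists, and $\sum t^\ell|F_\ell|\le Ce^{at}$ for all $t\ge1$.
Taking $t=\ell+1$ gives $|F_\ell|\le C^{\ell+1}/\ell!$. As
$Q_\ell=(2\ell-1)!!\,\kappa^{-\ell}F_\ell$, this completes the proof of (i).

We turn to (ii) and (iii), where the equations are solved from infinity. Let moments
satisfying (14) be given, and put $F_\ell=\kappa^\ell Q_\ell/(2\ell-1)!!$. Then
$F=\sum F_\ell\in\cM$. For $\alpha\ge0$ define
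\[
G^\alpha_\ell(r)=\exp\int_R^r\Bigl(\sqrt{\frac{\alpha^2}4+\frac{\ell^2}{s^2}}
-\frac\alpha2+\frac{\ell\,\eta(s)}s\Bigr)ds . \tag{39}
\]
From now on $w=G^0$ and $W=G^\kappa/E$. Thus $w_\ell=w_1^\ell$, with
$w_1=(r/R)e^{2(1-\eta)}$. These weights have the properties
\[
\begin{gathered}
G^{\alpha_1+\alpha_2}\prec G^{\alpha_1}G^{\alpha_2},\qquad
G^\kappa_\ell\ge e^{-\kappa r/2}w_\ell,\\
\frac{G^\kappa_\ell}{G^\kappa_{\ell-1}}\le
\tau_\ell:=e^3\min\Bigl(\frac rR,\ 1+\frac{2\ell}{\kappa R}\Bigr).
\end{gathered} \tag{40}
\]
The first is the triangle inequality in the plane, and the second is obvious. For the
third, note that the square root in (39) increases by at most
$\min(1/s,\,2\ell/(\kappa s^2))$ from $\ell-1$ to $\ell$, and integrate.

By (40) the pair $(w,W)$ is admissible for large $R$. We have
$w_\ell'/w_\ell=\ell(1+\eta)/r$, so (34) holds with the upper sign. Since
$\kappa/2+(\kappa^2/4+\ell^2/r^2)^{1/2}\ge q_\ell$, we also have
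\[
\frac{W_\ell'}{W_\ell}\ge p_\ell+\frac{\ell\eta}r,\qquad
\frac{q_\ell'}{q_\ell}\ge-\frac{\ell}{2\kappa r^2}\ge-\frac{\ell\eta}{2r}.
\]
So Lemma 3 applies to (26) with the upper sign as well.

Two further consequences of (40) are needed. The first deals with the long-range term
in (26). If $\ell_1\ge1$ and $\ell\le\ell_1+\ell_2$, then
\[
W_\ell\le w_{\ell_1-1}W_{\ell_2+1}\le C\eta\,(1+\ell_2)\,w_{\ell_1}W_{\ell_2},
\]
because $1/w_1\le\eta$ and $\tau_{\ell_2+1}\le C(1+\ell_2)$. To include $\ell_1=0$ we
put $\nn{u}_*=\nn{u}_w+\sup\eta^{-1}|u_0|$, and obtain
\[
\int_R^\infty|r^{-1}u^1v|_W\,dr\le C\nn{u}_*[Lv]_W\le C\nn{u}_*\nn{v}_W . \tag{41}
\]
Secondly, let $f\in\cM$. For large $R$ we may take $t=2\tau_\ell$ in (35). Since
$G_\ell^\kappa\le\tau_\ell^\ell$, this gives, for large $R$,
\[
G^\kappa_\ell|f_\ell|\le C\,2^{-\ell}e^{2a\tau_\ell}\le C'(2/3)^\ell
\qquad(r\ge R). \tag{42}
\]

Consider the Banach space of fields $X$ on $r\ge R$, with $u_\ell,v_\ell\in C^1$ and
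$k_\ell,B_\ell\in C^0$, normed by
\[
|||X|||=\max\bigl(R^{1/2}\nn{u}_*,\ \|k\|_w,\ \|B\|_w,\ \nn{v}_W\bigr). \tag{43}
\]
Define $\mathcal TX$ by inserting $X$ into the right sides of (25)--(27) and solving
from infinity, with
\[
u_0\to0,\qquad r^\ell u_\ell\to(M_\ell,J_\ell)\quad(\ell\ge1),\qquad
v_\ell/K_\ell\to F_\ell .
\]
The boundary term for $u$ is
$\cB=\sum_{\ell\ge1}(1+\ell)(e^2/R)^\ell(|M_\ell|+|J_\ell|)$, which is $O(1/R)$ by
(14). The one for $v$ is $\cB=\kappa\sum G^\kappa_\ell(\infty)|F_\ell|$, which is
$O(1)$ by (42). The component $\ell=0$ of the new $u$ is
$\int_r^\infty(s-r)s^{-3}(N_1)_0\,ds$, and this is bounded by $R^{-1}\eta\,[N_1]_w$.

Hence $|||\mathcal T0|||\le C_3$, with $C_3$ independent of $R$. By Lemma 2, (32), (34)
and (41), $\mathcal T$ has Lipschitz constant at most $C(S)R^{-1/2}$ on the ball
$|||X|||\le S$. For any $S\ge2C_3$ and all sufficiently large $R$ it is therefore a
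contraction of that ball into itself.

A solution in radial gauge with the given moments is a fixed point of $\mathcal T$. Its
norm (43) stays bounded as $R\to\infty$. Indeed $\nn{u}_*=O(1/R)$, by (36) with
$t=w_1$ and by $u_0=O(1/r)$. The norms of $k$ and $B$ are bounded by Lemma 4, and that
of $v$ is bounded by Lemma 5 and (42). Two such solutions thus lie, for suitable $S$
and $R$, in a ball on which $\mathcal T$ is a contraction. This proves (ii).

For (iii) we must show that the fixed point solves all the field equations. Since
$w_1\ge r/R$, the second property in (40) shows that $Y\in\cK$ and $r^aZ\in\cK$ for all
$a$. The reduced system and (21) express $r\partial_r$ of these quantities through
themselves and their angular derivatives. By induction they are smooth, and all their
derivatives with respect to $r\partial_r$ and $\eth$ lie in $\cK$. The part with
$\ell\ge1$ of an element of $\cK$ is $O(1/r)$. Together with $u_0''=r^{-3}(N_1)_0$ and
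(27) this gives $u,\,k,\,rA=O^\infty(1/r)$ and the rapid decay of $b$. Hence (2), (10)
and (11) hold.

By construction (5), (7), (16) and the first equation of (6) hold, with
$\chi=d\psi+b$. Equation (7) implies $d{*j}=0$, and the first equation of (6) says that
$e^{-4U}{*\chi}$ is closed. The forms $d\chi-2\omega\,{*j}$ and $dA-2e^{-4U}{*\chi}$ are
thus closed. They are tangential by (16), and they are $O(r^{-3})$. Hence they vanish,
and (4)--(7) hold. It follows that $\Xi=\mathcal G-T$ is divergence free. Its
tangential part vanishes by (16), and $\Xi=O(r^{-4})$. In polar coordinates the angular
components of $\nabla^i\Xi_{ij}=0$ read $(\sqrt\gamma\,\Xi_{r\vartheta})'=0$. As
$\sqrt\gamma\,\Xi_{r\vartheta}=O(1/r)$, we get $\Xi_{r\vartheta}=0$. The radial
component then reads $(\sqrt\gamma\,\Xi_{rr})'=0$, whence $\Xi_{rr}=0$. So (8) holds,
and (iii) is proved. If all $J_\ell$ vanish and all $Q_\ell$ are real, then
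$\mathcal T$ preserves the conditions $\psi=0$, $B=0$, $v=\bar v$. In that case $A=0$
and the metric is static.

Next we prove (iv). When $F=0$, the map $\mathcal T$ preserves the subspace $v=B=0$. Its
fixed point $X^\circ=(u^\circ,k^\circ,0,0)$ is therefore a vacuum solution. For general
$F$ we measure the distance from $X^\circ$ with the weight
$\hat w=r^{-4}E^{-2}G^{2\kappa}$, setting
\[
\hat\cN(X)=\nn{u-u^\circ}_{\hat w}+\|k-k^\circ\|_{\hat w}+\|B\|_{\hat w}.
\]
By (39) and (40), for large $R$,
\[
\hat w\prec w\hat w,\qquad \hat w\prec(r^{-2}W)(r^{-2}W),\qquad
\hat w_\ell'/\hat w_\ell\ge w_\ell'/w_\ell . \tag{44}
\]
The last property shows that (34) and the bounds for $I_a$ hold for $\hat w$. Let
$|||X|||\le S$, and consider $N_i(X)-N_i(X^\circ)$ for $i=1,3,4$, in the norms of
Lemma 2 with $\hat w$ in place of $w$. The terms containing $\phi$ are at least
quadratic in $(r^2Z,r^2\bar Z)$, so they are bounded by $C(S)$ by the second property
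in (44). By the first property, the remaining terms are bounded by $C(S)\hat\cN(X)$, as
in the proof of Lemma 2. The $u$-components of $\mathcal TX$ and $X^\circ$ have the
same data at infinity, so $\cB=0$ for their difference. Hence
\[
\hat\cN(\mathcal TX)\le C(S)R^{-1}\bigl(1+\hat\cN(X)\bigr).
\]
For large $R$ all iterates $\mathcal T^mX^\circ$ therefore satisfy $\hat\cN\le1$. By
Fatou's lemma so does their limit, which is the fixed point. By (21),
$r(h-h^\circ)$ and $r(A-A^\circ)$ have finite $\hat w$-norm as well. Since
$G^{2\kappa}_\ell\ge1$, this gives (15).

It remains to prove (v), for which we may drop $v$ and $B$. By (i) and (ii) any vacuum
solution is a fixed point $X^\circ$ as above. Replace its moments by
$\lambda^{\ell+1}(M_\ell,J_\ell)$, with $\lambda\in\mathbb C$, $|\lambda|\le1$. The
vacuum reduced system is holomorphic in $(u,k,M_0)$, and the contraction works for
complex fields, uniformly in $\lambda$. The fixed point $X_\lambda$ is thus a bounded
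holomorphic function of $\lambda$ in the unit disc. For $0<\lambda\le1$ the fields
$U^\circ,\psi^\circ,h^\circ$ evaluated at $x/\lambda$ solve the vacuum equations and
have these moments. They correspond to $\lambda X^\circ(x/\lambda)$, whose norm (43)
does not exceed that of $X^\circ$. So this is $X_\lambda$. Evaluating on the sphere of
radius $R$ with $\lambda=R/r$, we see that $U^\circ,\psi^\circ,h^\circ$ are power series
in $1/r$, converging uniformly in $n$ for large $r$. Omitting the superscript, and with
$\Psi=\Psi_M$ or $\Psi_J$, we get
\[
r\Psi=\sum_{m\ge0}\frac{\Psi^{(m)}(n)}{r^m},\qquad
h_{ij}=\sum_{m\ge2}\frac{h^{(m)}_{ij}(n)}{r^m}, \tag{45}
\]
with coefficients bounded by $C_R^{m+1}$ for some constant $C_R$.

The same argument shows that the series for $\Psi$ and $h$ of the real solution
$X_{-1}$ arise from those of $X^\circ$ by the substitution $r\mapsto-r$. There is a
second description of $X_{-1}$. The vacuum equations for $(\mathcal E,\gamma)$ are
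invariant under $x\mapsto-x$, which multiplies the moments by $(-1)^\ell$. They are also
invariant under $\mathcal E\mapsto1/\mathcal E$, which fixes $\gamma$ and reverses the
signs of $\Psi_M$ and $\Psi_J$. This second map changes $(U,\psi)$ into $-(U,\psi)$ up
to terms in $r^{-2}\cK$. Such terms do not contribute to (13), so it reverses the signs
of the moments. By (ii) the composition of the two maps produces $X_{-1}$. Comparing the
two descriptions, we find that $\Psi^{(m)}$ and $h^{(m)}_{ij}$ have parity $(-1)^m$.

Since $r\Psi\in\cK$, the function $\Psi^{(m)}$ contains only harmonics of degree
$\le m$. Since $r^2h\in\cK$, the tensor $h^{(m)}$ contains only total angular momenta
$\le m-2$, so its Cartesian components contain only harmonics of degree $\le m$. In view
of the parity, the $m$-th terms in (45) are homogeneous polynomials of degree $m$ in
$\hat x=x/r^2$. The supremum of such a polynomial over the complex unit ball exceeds
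that over the real one by at most a factor $C^m$. Hence $r\Psi$ and $h_{ij}$ are
analytic at $\hat x=0$. Take $\Omega=r^{-2}=|\hat x|^2$. As $h$ is tangential, the metric
$\Omega^2\gamma$ has components $\delta_{ij}+h_{ij}$ in the chart $\hat x$, and these are
normal coordinates. Also $\Omega^{-1/2}\Psi=r\Psi$. So the solution is analytic at
infinity, and the value of $M_0$ has played no role.

Finally we identify the moments. Those of Geroch and Hansen are the values at $\Lambda$
of the tensors given by $P=\Omega^{-1/2}\Psi$ and
\[
P_{i_1\dots i_{\ell+1}}=\mathcal C\Bigl[\nabla_{i_{\ell+1}}P_{i_1\dots i_\ell}
-\tfrac12\ell(2\ell-1)\mathcal R_{i_1i_2}P_{i_3\dots i_{\ell+1}}\Bigr]. \tag{46}
\]
Here $\nabla$ and $\mathcal R_{ij}$ belong to $\Omega^2\gamma$, and $\mathcal C$ is the
symmetric trace-free part. We use a result of Herberthson [14, Theorem 8], which builds
on [12]: if the metric is $\delta+h$ in normal coordinates $\hat x$, and
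$\delta^{ij}h_{ij}$ is divisible by $|\hat x|^2$, then
\[
\hat x^{i_1}\cdots\hat x^{i_\ell}P_{i_1\dots i_\ell}\equiv
\hat x^{i_1}\cdots\hat x^{i_\ell}\partial_{i_1}\cdots\partial_{i_\ell}P
\pmod{|\hat x|^2}.
\]
The hypothesis holds here, because the scalar $\delta^{ij}h^{(m)}_{ij}$ contains only
harmonics of degree $\le m-2$. It follows that
$P_{i_1\dots i_\ell}|_\Lambda\,n^{i_1}\cdots n^{i_\ell}/\ell!$ is the harmonic of degree
$\ell$ in $\Psi^{(\ell)}$, which is $\lim r^{\ell+1}\Psi_\ell$. Since $\Psi_M-U$ and
$\Psi_J-\psi$ lie in $r^{-2}\cK$, these limits are $M_\ell$ and $J_\ell$. This ends the
proof of the theorem.

The theorem extends to finitely many fields $\Phi_a=e^{-i\omega_at}\phi_a$ with an
analytic potential $V(|\Phi_1|^2,\dots,|\Phi_N|^2)$, provided $V(0)=0$ and
$\omega_a^2<\partial_aV(0)$. Each field has its own $\kappa_a$, $\beta_a$, $E_a$, weight
$W^a$ and sequence $Q^a_\ell$. The other fields enter its equation only through
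coefficients of type $\cA$, so the proof applies to each field in turn. Different fields
are compared only in (44). There one takes $\kappa$, $\beta$ and $W$ from the field with
the slowest decay. For large $R$ one has $W^a\ge W$, because
$G^{\kappa_a}_\ell\ge e^{-(\kappa_a-\kappa)r/2}G^\kappa_\ell$, and (15) follows as before.

Two matters are not settled by this analysis. One is the size of the domain. In the
Newtonian theory the growth rate of the moments gives the exact radius of convergence,
whereas our $R$ is only some sufficiently large radius. The other is the range of matter
models. The threshold $\omega^2=\mu^2$ is not covered, and neither are massive fields of
higher spin or couplings by which a light field acts as a source for a heavy one. In the
last case the free part of the heavy field can be hidden beneath a more slowly decaying
forced part, so that even the definition (13) would have to be changed.

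\end{document}
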